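\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Men}{\mathcal{M}}
\newcommand{\Women}{\mathcal{W}}
\newcommand{\FB}{\mathsf{FB}}
\newcommand{\ODS}{\mathsf{OptimalDirectedSearch}}
\newcommand{\ubar}{\bar u}

\title{Designing Search Greedily on Matching Platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a matching platform that chooses how often each pair of agent
types meets, while the agents choose which matches to accept. Immorlica,
Lucier, Manshadi, and Wei proved that such a platform can compute, in
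polynomial time, meeting rates whose stationary equilibrium attains $1/4$ of
the first-best welfare. We give a short proof of this theorem with $1/4$
improved to $1/2$, which is the best possible constant against the first-best.
The algorithm sorts the pairs of types and makes one greedy pass over them.
The numbers it computes are the agents' equilibrium thresholds, and the same
numbers bound the first-best welfare from above. No linear program is solved
or rounded. A second pass recovers the original guarantee of $1/4$ with a
design made of disjoint stars.
\end{abstract}

\section{Introduction}\label{sec:intro}

A dating or freelancing platform decides who is introduced to whom, but its
users decide whether an introduction becomes a match. The two decisions
interact. A user who is shown attractive candidates becomes more selective,
and turns down partners whom the platform would have liked them to accept. How
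much welfare must a platform give up because it controls only the
introductions?

\citet{ILMW}, henceforth ILMW, posed this question in a continuum model with
finitely many types and symmetric random match utilities. Their benchmark is
the first-best, in which the platform also dictates acceptances. Their main
theorem is a polynomial-time design whose equilibrium attains a quarter of
this benchmark. Its proof reformulates the first-best as a linear program,
finds an optimal solution supported on a forest, cuts the forest into stars,
and solves the first-best again on each star. It then restores incentives
through three lemmas comparing different kinds of thresholds and an analysis
of three cases.

We show that none of these steps is needed if incentives are respected from
the start. Each pair of types has a \emph{reservation value}: the payoff of an
agent in that pair who searches at full speed and is never turned down. We
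visit the pairs from the highest reservation value to the lowest. At each pair
we add meetings, which raises the payoffs of both types, and we stop as soon
as one of the two payoffs is at least the pair's reservation value.

This stopping rule does all the work. In equilibrium an agent accepts a
partner who is worth at least the agent's own payoff. Later pairs have lower
reservation values, so they never disturb the standard at which an earlier
pair matches. Capacity constraints, which the algorithm never checks, hold
automatically. Finally, every pair ends up containing a type whose payoff
covers its reservation value, and this bounds the first-best by twice the
equilibrium welfare. The result is a $2$-approximation
(Theorem~\ref{thm:main}). ILMW showed that no factor below $2$ is possible
against the first-best, so the shorter proof also closes the gap that they
left open.

The design of ILMW has the further property of consisting of disjoint stars.
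We obtain this property, with their factor of $4$, by running the same
algorithm twice (Corollary~\ref{cor:stars}).

\subsection{Related Work}

\paragraph{Search and Platform Design.}
The closest work is ILMW, whose proof is the only earlier one known to us. We
take from them the model, the description of equilibria in
Proposition~\ref{prop:eq}, the reservation values $\rho_e$, and the combined
constraint~\eqref{eq:capacity}. Our upper bound on the first-best amounts to
weak duality for their linear program, and one case of their analysis of stars
already charges lost welfare to an equilibrium threshold. We prove everything
that we use. What is new is the greedy construction and the observation that
its output is both an equilibrium and a dual solution. The equation defining
$\rho_e$ is the reservation wage equation of \citet{McCall}. Other models of
platform-guided search are studied by \citet{KanoriaSaban} and
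\citet{Wittbrodt}.

\paragraph{Greedy and Stable Matching.}
Choosing edges in order of decreasing weight gives half of a maximum-weight
matching \citep[see][]{Avis}. When partners value a match equally, the same
argument shows that stable matchings attain half of the optimal welfare; see
\citet{ADN}, and \citet{ERS} for continuum markets. Our factor of $2$ has the
same origin. However, the usual greedy rule fills a pair until one side runs
out of capacity, and here that can break incentives
(Example~\ref{ex:greedy}). Raising variables at both ends of an edge until a
constraint becomes tight is familiar from the vertex cover algorithm of
\citet{BYE} and the matching algorithm of \citet{PS}. Keeping the heavier of
two families of stars, as we do in Section~\ref{sec:stars}, follows
\citet{BGKM} and ILMW.

\section{Model}\label{sec:model}

This section and the next recall the setting of ILMW.

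\subsection{Agents and Utilities}

The two sides of the market have finite sets of types $\Men$ and $\Women$, and
$\Theta=\Men\cup\Women$. We write $\theta'$ for a type on the side opposite to
$\theta$. A \emph{pair} is an element $e=(m,w)$ of $\Men\times\Women$; we also
denote it by $mw$ or $wm$, and we write $\theta\in e$ if $\theta$ is $m$ or
$w$. Agents of type $\theta$ arrive at flow rate $\alpha_\theta>0$. Each agent
departs unmatched, with utility $0$, at rate $\delta>0$.

When two agents from the pair $e$ meet, they observe a utility $u$ drawn
independently from a continuous distribution $F_e$ with
$\int_0^\infty u\,dF_e<\infty$. If they match, both receive $u$ and depart. An
\emph{acceptance rule} is a measurable function $a_e\colon\mathbb R\to[0,1]$
giving the probability of a match at each utility. Under this rule, the match
probability and the expected utility of one meeting are
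\[
  p_e=\int a_e(u)\,dF_e \qquad\text{and}\qquad v_e=\int u\,a_e(u)\,dF_e .
\]

\subsection{Directed Search}

The platform chooses \emph{assortments}, which specify the Poisson rate
$\lambda_\theta(\theta')\ge0$ at which each type $\theta$ agent meets type
$\theta'$. An \emph{outcome} consists of assortments, acceptance rules, and
population masses $\eta_\theta>0$. It is \emph{feasible} if, for all types and
pairs,
\begin{align}
  \sum_{\theta'}\lambda_\theta(\theta')&\le1
    &&\text{(capacity)},\label{eq:cap}\\
  \eta_m\lambda_m(w)=\eta_w\lambda_w(m)&=:f_{mw}
    &&\text{(flow balance)},\label{eq:flow}\\
  \delta\eta_\theta+\sum_{e\ni\theta}f_e\,p_e&=\alpha_\theta
    &&\text{(stationarity)}.\label{eq:stat}
\end{align}
Its \emph{welfare} is $2\sum_e f_ev_e$, the utility created per unit time. The
\emph{first-best welfare} $\FB$ is the supremum of the welfare over all
feasible outcomes.

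\section{The Platform's Design Problem}\label{sec:design}

\subsection{Strategies and Equilibria}

A strategy $\sigma_\theta(\theta',u)\in[0,1]$ is the probability that type
$\theta$ accepts type $\theta'$ at utility $u$. A strategy profile generates
the acceptance rules $a_{mw}(u)=\sigma_m(w,u)\,\sigma_w(m,u)$. An agent's
expected payoff is the rate at which they collect utility divided by the rate
at which they depart:
\begin{equation}\label{eq:payoff}
  \ubar_\theta=
  \frac{\sum_{\theta'}\lambda_\theta(\theta')\,v_{\theta\theta'}}
       {\delta+\sum_{\theta'}\lambda_\theta(\theta')\,p_{\theta\theta'}} .
\end{equation}
In a feasible outcome, multiplying the numerator and denominator by
$\eta_\theta$ gives
\begin{equation}\label{eq:payoff2}
  \alpha_\theta\ubar_\theta=\sum_{e\ni\theta}f_ev_e ,
  \qquad\text{so the welfare equals }\sum_\theta\alpha_\theta\ubar_\theta .
\end{equation}

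A profile is an \emph{equilibrium} if each $\sigma_\theta$ maximizes
\eqref{eq:payoff}, given the assortments and the other side's strategies, and
accepts every $u>\ubar_\theta$. The latter requirement is ILMW's exclusion of
dominated strategies. A \emph{stationary equilibrium} is a feasible outcome
generated by an equilibrium. The \emph{threshold strategy} $\tau_\theta$
accepts exactly when $u\ge\tau_\theta$. To recognize an equilibrium, we use the
following part of ILMW's Proposition~3.1, which we prove in
Appendix~\ref{app:eq}.

\begin{proposition}[Recognizing an Equilibrium]\label{prop:eq}
Suppose that a feasible outcome is generated by threshold strategies with
$\tau_\theta=\ubar_\theta$ for all $\theta$. Then it is a stationary
equilibrium. Moreover, every equilibrium for the same assortments produces the
same matches, up to null sets.
\end{proposition}

\subsection{Optimal Directed Search}

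The problem $\ODS$ asks for assortments that induce a stationary equilibrium
of maximum welfare. Its optimal value is at most $\FB$. We use the
computational model of ILMW: the algorithm is given $\delta$ and the
$\alpha_\theta$, can query each $F_e(t)$ and $\int_t^\infty u\,dF_e$, and can
solve a single agent's best-response problem exactly.

\section{The Approximation Algorithm}\label{sec:approx}

Theorem~4.1 of ILMW is the following statement with $4$ in place of $2$.

\begin{theorem}[Greedy Approximation]\label{thm:main}
There is a polynomial-time algorithm that computes assortments inducing a
stationary equilibrium of welfare at least $\FB/2$. In particular, it is a
$2$-approximation algorithm for $\ODS$.
\end{theorem}

The constant is optimal: by Proposition~4.3 of ILMW, for every $\varepsilon>0$
there is a market in which no stationary equilibrium has welfare above
$\FB/(2-\varepsilon)$.

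The proof has three steps. We compute a number $\tau_\theta$ for each type
(Section~\ref{sec:greedy}), realize these numbers as the payoffs of a
stationary equilibrium (Section~\ref{sec:implement}), and use them to bound
the first-best (Section~\ref{sec:bound}).

\subsection{Computing the Thresholds}\label{sec:greedy}

The \emph{reservation value} of a pair $e$ is the number $\rho_e\ge0$ such that
\[
  \int (u-\rho_e)^+\,dF_e=\delta\rho_e .
\]
It exists and is unique because, as a function of $\rho_e\geq 0$, the left side
is continuous, nonnegative, and nonincreasing. Every acceptance rule satisfies
$v_e-\rho_ep_e=\int(u-\rho_e)\,a_e(u)\,dF_e\le\delta\rho_e$. That is,
\begin{equation}\label{eq:rho}
  v_e\le\rho_e(\delta+p_e),
  \qquad\text{with equality for the rule }a_e(u)=\mathbf 1\{u\ge\rho_e\}.
\end{equation}
Thus $\rho_e$ is the largest value of $v_e/(\delta+p_e)$, and it can be found
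by solving one best-response problem.

The algorithm chooses a number $x_e$ for each pair, which will be the utility
per unit time that the pair delivers to each of its two types.

\begin{description}
\item[Greedy.] Start with $\tau_\theta=0$ for all $\theta$. For each pair
$e=(m,w)$, in nonincreasing order of $\rho_e$, set
\[
  x_e=\max\Bigl\{0,\;
  \min\bigl\{\alpha_m(\rho_e-\tau_m),\;\alpha_w(\rho_e-\tau_w)\bigr\}\Bigr\},
\]
then add $x_e/\alpha_m$ to $\tau_m$ and add $x_e/\alpha_w$ to $\tau_w$.
\end{description}

\begin{lemma}[Output of Greedy]\label{lem:greedy}
When Greedy ends:
\begin{enumerate}
\item[(a)] $\alpha_\theta\tau_\theta=\sum_{e\ni\theta}x_e$ for every type
$\theta$;
\item[(b)] $\max(\tau_m,\tau_w)\ge\rho_e$ for every pair $e=(m,w)$;
\item[(c)] $\max(\tau_m,\tau_w)=\rho_e$ whenever $x_e>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The update rule gives (a). When $e$ is processed, either
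$\max(\tau_m,\tau_w)\ge\rho_e$ already and $x_e=0$, or the step raises this
maximum to exactly $\rho_e$. Thresholds never decrease, which gives (b). A
later pair $e'$ never raises a threshold to a value above
$\rho_{e'}\le\rho_e$, which gives (c).
\end{proof}

\subsection{Designing the Equilibrium}\label{sec:implement}

\begin{lemma}[Implementation]\label{lem:implement}
If $x\ge0$ and $\tau$ satisfy (a) and (c), then there is a stationary
equilibrium with thresholds $\tau$ and welfare
$\sum_\theta\alpha_\theta\tau_\theta=2\sum_ex_e$, in which only the pairs with
$x_e>0$ meet.
\end{lemma}

\begin{proof}
Let each type $\theta$ play the threshold $\tau_\theta$. If $x_e>0$, then (a)
and (c) give $0<\tau_\theta\le\rho_e$ for both $\theta\in e$, and the pair
matches exactly when $u\ge\rho_e$. Hence $v_e=\rho_e(\delta+p_e)>0$ by
\eqref{eq:rho}. Put $f_e=x_e/v_e$ for these pairs and $f_e=0$ for the others,
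and define
\begin{equation}\label{eq:design}
  \eta_\theta=\frac1\delta\Bigl(\alpha_\theta-\sum_{e\ni\theta}f_ep_e\Bigr),
  \qquad
  \lambda_\theta(\theta')=\frac{f_{\theta\theta'}}{\eta_\theta}.
\end{equation}
A type in no pair with $x_e>0$ has $\eta_\theta=\alpha_\theta/\delta>0$ and
meets nobody. For any other type, summing over its pairs with $x_e>0$,
\[
  \sum_{e\ni\theta}f_e(\delta+p_e)=\sum_{e\ni\theta}\frac{x_e}{\rho_e}
  \le\sum_{e\ni\theta}\frac{x_e}{\tau_\theta}=\alpha_\theta .
\]
This says that $\eta_\theta\ge\sum_{e\ni\theta}f_e>0$. So the masses are
positive and \eqref{eq:cap} holds, while \eqref{eq:flow} and \eqref{eq:stat}
hold by \eqref{eq:design}. Finally, \eqref{eq:payoff2} and (a) give
$\alpha_\theta\ubar_\theta=\sum_{e\ni\theta}x_e=\alpha_\theta\tau_\theta$.
Proposition~\ref{prop:eq} applies, and \eqref{eq:payoff2} gives the welfare.
\end{proof}

\subsection{Bounding the First-Best}\label{sec:bound}

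\begin{lemma}[Upper Bound]\label{lem:bound}
If $\tau\ge0$ satisfies (b), then
$\FB\le2\sum_\theta\alpha_\theta\tau_\theta$.
\end{lemma}

\begin{proof}
Consider any feasible outcome. By \eqref{eq:cap} and \eqref{eq:flow} we have
$\sum_{e\ni\theta}f_e\le\eta_\theta$, so \eqref{eq:stat} gives
\begin{equation}\label{eq:capacity}
  \sum_{e\ni\theta}f_e(\delta+p_e)\le\alpha_\theta .
\end{equation}
Since $\rho_{mw}\le\tau_m+\tau_w$, inequalities \eqref{eq:rho} and
\eqref{eq:capacity} bound the welfare by
\[
  2\sum_ef_ev_e
  \le2\sum_{e=(m,w)}(\tau_m+\tau_w)\,f_e(\delta+p_e)
  \le2\sum_\theta\alpha_\theta\tau_\theta . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Greedy and output the assortments \eqref{eq:design}. By
Lemmas~\ref{lem:greedy}--\ref{lem:bound}, they induce a stationary equilibrium
of welfare $\sum_\theta\alpha_\theta\tau_\theta\ge\FB/2$. The computation
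consists of one reservation value per pair, one sort, and a constant number of
further operations and queries per pair.
\end{proof}

A small example shows why Greedy watches payoffs and not capacities.

\begin{example}[Leaving Capacity Unused]\label{ex:greedy}
Let $\Men=\{m\}$ and $\Women=\{H,L\}$, with
$(\alpha_m,\alpha_H,\alpha_L)=(4,1,3)$, $\rho_{mH}=4$, and $\rho_{mL}=2$. The
first step sets $x_{mH}=4$, so that $\tau_H=4$ and $\tau_m=1$. The second sets
$x_{mL}=4$, so that $\tau_m=2$ and $\tau_L=4/3$. Both $m$ and $L$ still have
slack in \eqref{eq:capacity}, and $x_{mL}=6$ would be feasible. But type $m$
would then have payoff $10/4>\rho_{mL}$, and would refuse any match with $L$
worth between $2$ and $10/4$.
\end{example}

\subsection{Star-Shaped Designs}\label{sec:stars}

Theorem~\ref{thm:main} is now proved. We add a short argument that also
recovers the shape of ILMW's design.

\begin{corollary}[Disjoint Stars]\label{cor:stars}
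One can compute in polynomial time assortments inducing a stationary
equilibrium of welfare at least $\FB/4$, in which the pairs that meet form
vertex-disjoint stars.
\end{corollary}

\begin{proof}
Let $(x,\tau)$ be the output of Greedy. Assign each pair with $x_e>0$ to one
of its types whose threshold reached $\rho_e$ at that step. Every later pair
$e'$ containing this type has $x_{e'}=0$, so each type is assigned at most one
pair. One side, say $\Men$, is assigned a set $S$ of pairs with
$\sum_{e\in S}x_e\ge\frac12\sum_ex_e$. Each $m$ lies in at most one pair of
$S$, so $S$ consists of disjoint stars centered in $\Women$.

Run Greedy again on the pairs in $S$ only, obtaining $(x',\tau')$ with
$x'_e=0$ outside $S$. Then (a) and (c) hold for $(x',\tau')$, and (b) holds on
$S$. Consider the star $S_w$ with center $w$. If $\tau'_w\ge\tau_w$, then
\[
  \sum_{e\in S_w}x'_e=\alpha_w\tau'_w\ge\alpha_w\tau_w\ge\sum_{e\in S_w}x_e .
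\]
Otherwise each $e=(m,w)\in S_w$ has $\tau'_w<\tau_w\le\rho_e$. Property (b)
then forces $\tau'_m\ge\rho_e\ge\tau_m$, and so
$x'_e=\alpha_m\tau'_m\ge\alpha_m\tau_m\ge x_e$. In both cases the star loses
nothing. Lemma~\ref{lem:implement} therefore gives a stationary equilibrium of
welfare $2\sum_ex'_e\ge\sum_ex_e\ge\FB/4$.
\end{proof}

\section{Conclusion}

A platform that controls only the meetings can always secure half of the
welfare of one that also controls the acceptances, and one greedy pass finds
such a design. Two questions remain. First, a factor below $2$ may be
attainable against the best \emph{equilibrium}; the hardness result of ILMW
excludes only factors below $24/23$. Second, we do not know whether the factor
$4$ can be improved for designs that must consist of disjoint stars.

\appendix

\section{Proof of Proposition~\ref{prop:eq}}\label{app:eq}

\paragraph{Best Responses.}
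Fix a type $\theta$ and the strategies of the other side. By
\eqref{eq:payoff}, for every real $t$ the difference $\ubar_\theta-t$ has the
same sign as
\[
  \Phi_\theta(t)=\sum_{\theta'}\lambda_\theta(\theta')
  \int(u-t)\,\sigma_\theta(\theta',u)\,\sigma_{\theta'}(\theta,u)\,
  dF_{\theta\theta'}\;-\;\delta t .
\]
Among all strategies $\sigma_\theta$, the threshold $t$ maximizes
$\Phi_\theta(t)$, because it maximizes each integrand pointwise. If the
threshold $\tau_\theta$ earns payoff $\tau_\theta$, then the maximum of
$\Phi_\theta(\tau_\theta)$ is $0$, so no strategy earns more. This threshold
also accepts every $u>\ubar_\theta$. Hence the given profile is an equilibrium.

\paragraph{Uniqueness.}
Take any equilibrium for the same assortments, and let $t_\theta$ be its
payoffs. Then $\Phi_\theta(t_\theta)=0$, and no deviation makes this quantity
positive. So, on the pairs that meet, type $\theta$ almost surely forms no
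match with $u<t_\theta$. Every type accepts all utilities above its payoff,
and $F_{mw}$ has no atoms, so on these pairs
$a_{mw}(u)=\mathbf 1\{u\ge\max(t_m,t_w)\}$ almost surely. The matches are
therefore determined by $t$, and $t$ solves
\begin{equation}\label{eq:fixed}
  \delta t_\theta=\sum_{\theta'}\lambda_\theta(\theta')
  \int_{\max(t_\theta,t_{\theta'})}^\infty(u-t_\theta)\,dF_{\theta\theta'}
  \qquad\text{for all }\theta\in\Theta .
\end{equation}
It remains to show that \eqref{eq:fixed} has only one solution, for which we
follow ILMW. Suppose that $s\ne t$ are solutions. Among the types at which
they differ, choose $\theta$ to maximize $\max(s_\theta,t_\theta)$, and name
the solutions so that $s_\theta<t_\theta$. Each $\theta'$ has either
$s_{\theta'}=t_{\theta'}$ or $s_{\theta'}\le t_\theta$, so
$\max(s_\theta,s_{\theta'})\le\max(t_\theta,t_{\theta'})$. In the equation for
$\theta$, replacing $t$ by $s$ thus integrates a larger nonnegative function
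over a range that is at least as large. This gives
$\delta s_\theta\ge\delta t_\theta$, a contradiction. \qed

\end{document}
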